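\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\capa}{\mathrm{Cap}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Stability of optimal concavity]{Sharp stability for the optimal concavity of potential functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Capacity, power concave functions, stability, overdetermined problems}

\begin{abstract}
Let $p\in(1,n)$. Salani proved that a convex domain in $\rn$ with a $(1-p)/(n-p)$-concave $p$-capacitary potential is a ball. We study the domains whose potential is $(1-p)/(n-p-\delta)$-concave. Their largest deviation from a ball has exact order $\delta$ in volume. In the Hausdorff metric it has exact order $\delta$, $\delta\log(1/\delta)$ or $\delta^{2/(n-1)}$, according as $n=2$, $n=3$ or $n\ge4$. They can collapse onto a given $k$-dimensional convex set if and only if $k\le\delta$. We also show that optimal concavity in a single circular cone characterizes balls if and only if the half-aperture of the cone exceeds $\arccos(1/\sqrt n)$.
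\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $p\in(1,n)$, and put $q=(n-p)/(p-1)$. The $p$-capacity of a bounded set $\Omega\subset\rn$ is
\[
\capa(\Omega)=\inf\Big\{\int_{\rn}|D\varphi|^p\,dx:\ \varphi\in C_c^\infty(\rn),\ \varphi\ge1\text{ on }\Omega\Big\}.
\]
A bounded domain $\Omega$ which is convex or smooth has a \emph{$p$-capacitary potential}, the solution $u=u_\Omega\in C(\rn)$ of
\begin{equation}\label{pb}
\begin{cases}
\operatorname{div}(|Du|^{p-2}Du)=0&\text{in }\rn\setminus\overline\Omega,\\
u=1&\text{in }\overline\Omega,\\
u(x)\to0&\text{as }|x|\to\infty.
\end{cases}
\end{equation}

For convex $\Omega$ the superlevel sets of $u$ are convex \cite{Le}. A stronger property is \emph{$\alpha$-concavity} for some $\alpha<0$, which means that $u^\alpha$ is convex. The potential of a ball of radius $R$ equals $R^q|x-x_0|^{-q}$ outside the ball, so it is $(-1/q)$-concave. Salani \cite{Sa} showed that no other convex domain has this property. An anisotropic version was obtained in \cite{BCS}.

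In this paper we ask what the weaker exponents imply. Every $\alpha\le-1/q$ can be written as
\[
\alpha_\delta=\frac{1-p}{n-p-\delta},\qquad 0\le\delta<n-p.
\]
Let $\cK_\delta$ be the class of bounded convex domains with an $\alpha_\delta$-concave potential. These classes increase with $\delta$, and Salani's theorem says that $\cK_0$ consists of balls. Write $R(\Omega)$ and $r(\Omega)$ for the circumradius and the inradius, and $\omega_n$ for the volume of the unit ball. We measure the deviation from a ball by
\[
\cV(\Omega)=\frac{\omega_nR(\Omega)^n}{|\Omega|}-1,\qquad \cE(\Omega)=\frac{R(\Omega)}{r(\Omega)}-1 .
\]
Finally set $m_n(0)=0$ and, for $0<\delta\le1$,
\[
m_2(\delta)=\delta,\qquad m_3(\delta)=\delta\log(2/\delta),\qquad m_n(\delta)=\delta^{2/(n-1)}\quad(n\ge4).
\]
Our main result reads as follows.

\begin{theorem}\label{main}
Let $0<\delta_*<\min\{1,n-p\}$. There is $C=C(n,p,\delta_*)$ such that, for every $\delta\in[0,\delta_*]$,
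\[
\frac{\delta}{C}\le\sup_{\Omega\in\cK_\delta}\cV(\Omega)\le C\delta,
\qquad
\frac{m_n(\delta)}{C}\le\sup_{\Omega\in\cK_\delta}\cE(\Omega)\le C\,m_n(\delta).
\]
If $1\le\delta<n-p$, both suprema are infinite.
\end{theorem}

No regularity or a priori geometric bound is assumed, and the case $\delta=0$ is the theorem of \cite{Sa}. Both moduli and the range of $\delta$ are optimal. We do not determine how fast the suprema grow as $\delta\uparrow\min\{1,n-p\}$.

The proof has four ingredients:
\begin{itemize}
\item[-] a maximum principle for the gradient of $u^{-1/q}$, which we apply with $u-\ep$ in place of $u$;
\item[-] an expansion of $u$ at infinity whose remainder is linear in the deviation of $\Omega$ from a ball;
\item[-] an estimate for sets whose mean curvature is bounded above;
\item[-] the level set form of the Brunn--Minkowski inequality for $p$-capacity, needed only to construct collapsing domains.
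\end{itemize}

The threshold $\delta=1$ is explained by the next result, in which $\delta$ plays the role of a dimension.

\begin{theorem}\label{collapse}
Let $0\le\delta<n-p$ and let $F\subset\rn$ be a compact convex set of dimension $k\le n-1$. Then $F$ is a Hausdorff limit of domains in $\cK_\delta$ if and only if $k\le\delta$.
\end{theorem}

For small $\delta$, the upper bounds in Theorem \ref{main} follow from a statement that needs no convexity and involves only the boundary. Let $H$ be the sum of the principal curvatures, positive for balls. Condition \eqref{hyp} below says that a power of $u$, with exponent close to $-1/q$, has nonnegative second normal derivative on $\partial\Omega$. Let $\rho(\Omega)$ be the radius of a ball with the same $p$-capacity as $\Omega$.

\begin{theorem}\label{boundary}
There are $\ep_0,C>0$, depending only on $n$ and $p$, with the following property. Let $\Omega$ be a bounded domain with smooth connected boundary and let $K$ be its convex hull. If $0\le\ep\le\ep_0$ and
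\begin{equation}\label{hyp}
\frac{H}{n-1}\le(1+\ep)\,\frac{p-1}{n-p}\,|Du|\qquad\text{on }\partial\Omega,
\end{equation}
then $R(\Omega)\le(1+C\ep)\rho(\Omega)$, $\ \cV(K)\le C\ep$ and $\cE(K)\le C\,m_n(\ep)$.
\end{theorem}

The case $\ep=0$ is known. It follows from the monotonicity formulas of \cite{AM,BMM} for $p=2$, of \cite{FMP} for convex domains, and of \cite{AFM} in general. These works therefore contain Salani's theorem and more: optimal concavity near one whole level set already forces a ball. We are not aware of an earlier stability estimate for either statement.

The second ingredient shows that a whole level set is not needed either.

\begin{theorem}\label{cone}
Let $\vartheta_n=\arccos(1/\sqrt n)$. Let $\Omega$ be a bounded open set such that $\rn\setminus\overline\Omega$ is connected and \eqref{pb} has a solution $u\in C(\rn)$. If $u^{-1/q}$ is convex in an open circular cone, with any vertex and any axis, of half-aperture $\vartheta\in(\vartheta_n,\pi/2]$, then $\overline\Omega$ is a ball. For $\vartheta=\vartheta_n$ this is false, even among smooth convex domains.
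\end{theorem}

Section 2 collects the notation and the ingredients. Theorems \ref{collapse}, \ref{boundary} and \ref{cone} are proved in Sections 3, 4 and 5, and Theorem \ref{main} in Section 6.

\section{Preliminaries}

\subsection{Basic notation}
We write $B(x,s)$ for open balls, and $\nabla$ and $\Delta_S$ for the covariant derivative and the Laplacian on $S^{n-1}$. We fix a unit vector $e$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$ and $p$. For $0<\eta\le\pi$ we put
\[
g_2(\eta)=1,\qquad g_3(\eta)=\log(4/\eta),\qquad g_n(\eta)=\eta^{3-n}\quad(n\ge4).
\]

We use the standard properties of $p$-harmonic functions \cite{HKM,Le,Li,To}: the comparison principle, Harnack's inequality, local $C^{1,\sigma}$ estimates, and analyticity where the gradient does not vanish. If $\partial\Omega$ is smooth and connected, then $u$ is smooth up to $\partial\Omega$ in an exterior neighbourhood of it, and $Du\ne0$ there.

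Throughout, $v=u^{-1/q}$. Where $Dv\neq0$, let $\nu=Dv/|Dv|$ and let $H=\operatorname{div}\nu$ be the mean curvature of the level set. The $p$-Laplace equation for $u$ takes the equivalent forms
\begin{gather}
\Delta v+(p-2)v_{\nu\nu}=(n-1)\frac{|Dv|^2}{v},\label{eqv}\\
(p-1)v_{\nu\nu}=|Dv|\Big((n-1)\frac{|Dv|}{v}-H\Big).\label{eqH}
\end{gather}

If $\Omega\subset B(0,s)$, let $M_-(s)$ and $M_+(s)$ be the minimum and the maximum of $s^qu$ on $\{|x|=s\}$. By comparison with multiples of $|x|^{-q}$, the function $M_-$ is nondecreasing and $M_+$ is nonincreasing. They have a common limit $\rho^q$ (see \cite{KV}, or \eqref{harn} below), so
\begin{equation}\label{MM}
M_-(s)\le\rho^q\le M_+(s).
\end{equation}
This number $\rho$ is $\rho(\Omega)$, that is, $\capa(\Omega)=c_{n,p}\,\rho^{n-p}$; see \cite{CS,AFM}.

We shall use the following remark twice.

\begin{lemma}\label{cont}
Let $v\ge1$ be continuous in $\rn$, and let $v^{-q}$ be $p$-harmonic in a component $G$ of $\{v>1\}$. If $v=|x-x_0|$ in a nonempty open subset of $G$, then this holds in all of $G$, and $G=\{|x-x_0|>1\}$.
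\end{lemma}

\begin{proof}
Consider the interior of the coincidence set. At each of its limit points in $G$ we have $|Dv|=1$ and $|x-x_0|>1$, so both functions are analytic nearby. Hence this interior is closed in $G$, and it equals $G$. On $\partial G$ we then have $|x-x_0|=v=1$, and $\{|x-x_0|>1\}$ is connected.
\end{proof}

\subsection{Ingredient 1: a maximum principle for the gradient}
The first lemma is known \cite{GS,FMP}. We include the short proof.

\begin{lemma}\label{mp}
Let $v>0$ and let $v^{-q}$ be $p$-harmonic in a connected open set. If $|Dv|$ attains a positive maximum there, then it is constant. If this constant is $1$, then $v=|x-x_0|$ for some $x_0$.
\end{lemma}

\begin{proof}
We work where $Dv\ne0$. Put $\Phi=\frac12|Dv|^2$ and $a^{ij}=\delta_{ij}+(p-2)\nu_i\nu_j$, and let $\Theta$ be the restriction of the form $D^2v$ to $\nu^\perp$. Note that $D^2v\,\nu=D\Phi/|Dv|$. Write $\equiv$ for equality up to a term $\langle X,D\Phi\rangle$ with $X$ locally bounded. Equation \eqref{eqv} gives $\tr\Theta\equiv(n-1)|Dv|^2/v$. Differentiating \eqref{eqv} along $Dv$ gives
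\[
a^{ij}\Phi_{ij}\equiv|D^2v|^2-(n-1)\frac{|Dv|^4}{v^2}\equiv|\Theta|^2-\frac{(\tr\Theta)^2}{n-1}\ge0 .
\]
The strong maximum principle proves the first claim. If $|Dv|=1$ identically, then $D^2v\,\nu=0$ and $\Theta=I/v$, so $D^2(v^2)=2I$. Thus $v^2-|x-x_0|^2$ is constant for some $x_0$, and $|Dv|=1$ forces the constant to vanish.
\end{proof}

\begin{lemma}\label{grad}
Let $\Omega$ have smooth connected boundary and satisfy \eqref{hyp} with $0<\ep<1$. Let $G\supset\overline\Omega$ be a bounded open set with $u>\ep$ on $\overline G$. Then
\[
\sup_{G\setminus\overline\Omega}|Dv|\le\max_{\partial G}\,(1-\ep v^q)^{-1-1/q}\,|Dv| .
\]
\end{lemma}

\begin{proof}
Since $u-\ep$ is $p$-harmonic, Lemma \ref{mp} and \eqref{eqH} apply to $\tilde v=(u-\ep)^{-1/q}$. We have
\[
|D\tilde v|=(1-\ep v^q)^{-1-1/q}|Dv|\ge|Dv| .
\]
On $\partial\Omega$, condition \eqref{hyp} gives
\[
(n-1)\frac{|D\tilde v|}{\tilde v}=\frac{(n-1)|Du|}{q(1-\ep)}>H .
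\]
So $\tilde v_{\nu\nu}>0$ there, which means that $|D\tilde v|$ strictly increases on leaving $\Omega$. The maximum of $|D\tilde v|$ over $\overline G\setminus\Omega$ is therefore not attained on $\partial\Omega$. By Lemma \ref{mp} it is attained on $\partial G$.
\end{proof}

\subsection{Ingredient 2: the expansion at infinity}
Put $t=\log|x|$ and $\theta=x/|x|$, and write
\begin{equation}\label{psi}
v(x)=|x|\big(1+\psi(t,\theta)\big).
\end{equation}
With respect to the splitting $\R\theta\oplus\theta^\perp$,
\begin{equation}\label{hess}
\begin{gathered}
Dv=(1+\psi+\psi_t)\theta+\nabla\psi,\\
|x|D^2v=\begin{pmatrix}\psi_t+\psi_{tt}&\nabla\psi_t\\ \nabla\psi_t&\nabla^2\psi+(1+\psi+\psi_t)I\end{pmatrix}.
\end{gathered}
\end{equation}
Let $\partial$ denote differentiation on the cylinder $\R\times S^{n-1}$. When $\psi$ and $\partial\psi$ are small, \eqref{eqv} is equivalent to
\begin{equation}\label{eqpsi}
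\cL\psi:=(p-1)\psi_{tt}-(n-p)\psi_t+\Delta_S\psi=N(\psi).
\end{equation}
Here $N(\psi)=N_1(\psi,\partial\psi)\cdot\partial^2\psi+N_2(\psi,\partial\psi)$, where $N_1$ and $N_2$ are smooth and vanish at the origin to first and second order respectively. The operator $N$ commutes with rotations and with translations in $t$.

Define $\beta_k\ge0$ by
\[
(p-1)\beta_k(\beta_k+q)=k(k+n-2).
\]
Then $0=\beta_0<\beta_1=1<\beta_2<\cdots$. If $Y_k$ is a spherical harmonic of degree $k$, then $\cL$ annihilates $e^{-\beta_kt}Y_k$ and $e^{(q+\beta_k)t}Y_k$. We call $\beta>0$ \emph{regular} if it differs from all the $\beta_k$.

Let $Q_T=[T,\infty)\times S^{n-1}$. For $j=0,2$, let $C^j_\beta(Q_T)$ be the space with norm
\[
\|\psi\|_{j,\beta}=\sup_{t\ge T}e^{\beta t}\|\psi\|_{C^{j,1/2}([t,t+1]\times S^{n-1})}.
\]
The next lemma, and its use to expand and construct solutions, follow a standard scheme; see for instance \cite{CHS}.

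\begin{lemma}\label{inverse}
For regular $\beta$, the operator $\cL$ has a linear right inverse $\cG_\beta:C^0_\beta(Q_T)\to C^2_\beta(Q_T)$. It commutes with rotations and its norm is bounded independently of $T$.
\end{lemma}

\begin{proof}
Extend the datum $f$ to the whole cylinder by reflection and a cut-off supported in $\{t\ge T-1\}$. On harmonics of degree $k$ we have $\cL=(p-1)(\partial_t+\beta_k)(\partial_t-q-\beta_k)$. Let $E_k$ be the bounded fundamental solution of this operator if $\beta_k>\beta$, and the one supported in $(-\infty,0]$ if $\beta_k<\beta$. In both cases $|E_k(\tau)|\le Ce^{-\beta\tau-c|\tau|}$, with constants depending on $\beta$ but not on $k$. Convolving each component of $f$ with $E_k$ gives a solution with $\|\psi(t,\cdot)\|_{L^2}\le Ce^{-\beta t}\|f\|_{0,\beta}$. Interior Schauder estimates finish the proof.
\end{proof}

\begin{lemma}\label{asym}
There is $\gamma=\gamma(n,p)\in(0,1)$ with the following property. Let $u$ solve \eqref{pb}, with $\rho=1$, and put $A=R(\Omega)-1$. After a suitable translation:
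\begin{enumerate}
\item[(i)] $\overline\Omega\subset B(0,C)$, and $|\psi|+|\partial\psi|\le CA|x|^{-1-\gamma}$ for $|x|\ge C$, where $C$ depends only on $n$, $p$ and an upper bound for $A$;
\item[(ii)] either $\psi=0$ for large $t$, or there is a spherical harmonic $Y\neq0$ of degree $k\ge2$ such that $\psi-e^{-\beta_kt}Y\in C^2_\beta(Q_T)$ for some $\beta>\beta_k$ and some $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants may depend on an upper bound for $A$.

\emph{Step 1: some decay.} Start with $\Omega\subset B(0,R)$, where $R=1+A$. For $s\ge R$ we have $1\le M_+(s)\le R^q$, and $W=M_+(s)|x|^{-q}-u\ge0$ in $\{|x|>s\}$. Being a difference of $p$-harmonic functions, $W$ solves a linear equation in divergence form. The eigenvalues of its symmetric coefficient matrix are comparable to $(|x|^{-q-1}+|Du|)^{p-2}$. In the annulus $\{\frac32s<|x|<3s\}$ we have $|Du|\le Cs^{-q-1}$, so the equation is uniformly elliptic there. Harnack's inequality on $\{|x|=2s\}$ gives
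\begin{equation}\label{harn}
M_+(s)-M_-(2s)\le C\big(M_+(s)-M_+(2s)\big).
\end{equation}
It follows that $(M_+-M_-)(2R)\le CA$ and
\[
(M_+-M_-)(2s)\le(1-1/C)\,(M_+-M_-)(s).
\]
Hence $\big||x|^qu-1\big|\le CA|x|^{-\beta}$ for $|x|\ge2R$, with some $\beta\in(0,1)$.

By the $C^{1,\sigma}$ estimate and interpolation, for $s\ge C$ the function $s^qu(sx)$ is $C^1$-close to $|x|^{-q}$ on a fixed annulus. Its equation is then nondegenerate, so all its derivatives are bounded, and $s^qu(sx)-|x|^{-q}$ solves a linear equation with uniformly smooth coefficients. Schauder estimates give $\|\psi\|_{2,\beta}\le CA$ on some $Q_T$ with $T\le C$. We take $T$ so large that $\psi$ is small on $Q_T$.

\emph{Step 2: improving the rate.} Suppose that $\psi\in C^2_\beta$, and let $\beta'\in(\beta,2\beta]$ be regular. Then $\|N(\psi)\|_{0,\beta'}\le C\|\psi\|_{2,\beta}^2$. The function $\psi-\cG_{\beta'}N(\psi)$ lies in $C^2_\beta$ and in the kernel of $\cL$. Separating variables, we get
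\begin{equation}\label{boot}
\psi=\sum_{\beta\le\beta_k<\beta'}e^{-\beta_kt}Y_k+\tilde\psi,
\end{equation}
where the norms of the $Y_k$ and $\|\tilde\psi\|_{2,\beta'}$ are at most $C(\|\psi\|_{2,\beta}+\|\psi\|_{2,\beta}^2)$.

Fix $\gamma\in(0,1)$ with $1+\gamma<\beta_2$. The sum in \eqref{boot} is empty while $\beta'<1$, so finitely many applications lead to
\[
\psi=-e^{-t}\langle x_0,\theta\rangle+\tilde\psi,\qquad |x_0|+\|\tilde\psi\|_{2,1+\gamma}\le CA .
\]
Now $|x-x_0|=|x|-\langle x_0,\theta\rangle+O(A^2/|x|)$, with corresponding bounds on derivatives. After moving the origin to $x_0$ and enlarging $T$, we thus have $\|\psi\|_{2,1+\gamma}\le CA$. This proves (i).

\emph{Step 3: proof of} (ii). Continue to apply \eqref{boot}, with rates tending to infinity. If a nonzero $Y_k$ ever appears, then $k\ge2$ and we are done. Otherwise $\psi\in C^2_\beta$ for every $\beta$. Put
\[
\tau=\frac{t}{\sqrt{p-1}},\qquad y=e^{-\tau}\theta,\qquad \psi=e^{a\tau}\varphi(y),\qquad 2a=\frac{n-p}{\sqrt{p-1}}-(n-2).
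\]
Then $\cL\psi=e^{a\tau}(|y|^2\Delta\varphi+a'\varphi)$ for a constant $a'$. The function $\varphi$ and its first two derivatives vanish to infinite order at $y=0$. By \eqref{eqpsi}, near this point
\[
|a^{ij}(y)\varphi_{ij}|\le C|y|^{-2}|\varphi|+C|D\varphi| ,
\]
where the $a^{ij}$ are Lipschitz and $a^{ij}(0)=\delta_{ij}$.

Regbaoui \cite{Re} proved the following for such coefficients and $n\ge2$. If $|a^{ij}\varphi_{ij}|\le C_1|y|^{-2}|\varphi|+C_2|y|^{-1}|D\varphi|$ in a ball about $0$, with $C_1$ arbitrary and $C_2$ small enough, and if $\varphi$ vanishes to infinite order at $0$, then $\varphi=0$. Applied in a small ball, this gives $\psi=0$ for large $t$.
\end{proof}

\subsection{Ingredient 3: upper bounds on the mean curvature}
Estimates of the following type, with a similar dependence on the dimension, are due to Fuglede \cite{Fu} for the isoperimetric deficit and to Krummel and Maggi \cite{KM} under an upper bound on $H$. The use of the convex hull is taken from Almgren's argument, as presented in \cite{KM}.

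\begin{lemma}\label{geom}
Let $\Omega$ be a smooth bounded domain with convex hull $K$. Suppose that $R(\Omega)H\le(n-1)(1+\ep)$ on $\partial\Omega$, with $0<\ep\le1$. Then
\[
\cV(K)\le(1+\ep)^n-1,\qquad 1-\frac{r(K)}{R(K)}\le C\,m_n(\ep).
\]
\end{lemma}

\begin{proof}
We may assume that the circumscribed ball is $B(0,1)$. Let $h$ be the support function of $K$. At almost every $\theta$ it is twice differentiable, and we set $b=\nabla^2h+hI$.

For such a $\theta$, choose $x\in\partial\Omega$ with $\langle x,\theta\rangle=h(\theta)$, and let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\Omega$ at $x$. For $\eta>0$, the set $\overline\Omega$ contains a piece of paraboloid tangent at $x$ with second fundamental form $\mathrm{II}+\eta I$. Its support function touches $h$ from below at $\theta$, so $b\ge(\mathrm{II}+\eta I)^{-1}$. Hence $\tr b^{-1}\le(n-1)(1+\ep)$, and the inequalities between means give
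\[
\frac{\tr b}{n-1}\ge(\det b)^{1/(n-1)}\ge\frac1{1+\ep}.
\]
The nonnegative measure $\Delta_Sh+(n-1)h$ and the surface area measure $S_K$ have absolutely continuous parts $\tr b\,d\theta$ and $\det b\,d\theta$ (see \cite{Sc}). Thus
\begin{equation}\label{sub}
\Delta_Sh+(n-1)h\ge\frac{n-1}{1+\ep},\qquad S_K\ge(1+\ep)^{1-n}d\theta .
\end{equation}
The mean of $h$, which is invariant under translations, is therefore at least $1/(1+\ep)$. Computing $|K|=\frac1n\int h\,dS_K$ with the origin in $K$, we get $|K|\ge\omega_n(1+\ep)^{-n}$. This is the first claim.

Return to the original origin and put $f=1-h\ge0$. The mean of $f$ is at most $\ep$, and $\Delta_Sf\le(n-1)\ep$ by \eqref{sub}. As $\Delta_Sf$ has total mass zero, its total variation is at most $C\ep$. The Green function of $S^{n-1}$ is bounded in modulus by $Cg_n(\dist)$. Consequently the mean of $f$ over any cap of radius $\eta\le1$ is at most $C\ep g_n(\eta)$.

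Fix $\theta_0$ and let $\theta$ be at distance $d\le\eta$ from it. Then $2(\cos d)\theta=\theta_0+\theta'$ for a unit vector $\theta'$. Sublinearity gives $2(\cos d)h(\theta)\le h(\theta_0)+1$, whence $f(\theta_0)\le\eta^2+2f(\theta)$. Averaging in $\theta$ yields
\[
f(\theta_0)\le\eta^2+C\ep g_n(\eta).
\]
The choice $\eta=\ep^{1/(n-1)}$ gives $h\ge1-Cm_n(\ep)$, which is the second claim.
\end{proof}

\subsection{Ingredient 4: Minkowski combinations of level sets}
The following comparison is the central step in the proof of the Brunn--Minkowski inequality for $p$-capacity. It is due to Borell for $p=2$ and to Colesanti and Salani in general. The potential of a convex body means that of its interior.

\begin{theorem}[\cite{Bo,CS}]\label{BM}
Let $n\ge3$, let $K_0,K_1$ be convex bodies in $\rn$, and let $\mu\in[0,1]$. For all $x_0,x_1\in\rn$,
\[
u_{(1-\mu)K_0+\mu K_1}\big((1-\mu)x_0+\mu x_1\big)\ge\min\{u_{K_0}(x_0),u_{K_1}(x_1)\}.
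\]
\end{theorem}

\subsection{Power-concave potentials}
A convex domain $\Omega$ belongs to $\cK_\delta$ exactly when $v^\lambda$ is convex, where
\[
\lambda=\frac{n-p}{n-p-\delta}.
\]
In that case $Dv\ne0$ outside $\overline\Omega$. For $s>1$ the set $\Omega_s=\{v<s\}$ is a smooth convex domain with potential $\min\{1,s^qu\}$, and $\Omega_s\downarrow\overline\Omega$ as $s\downarrow1$. Inserting $(v^\lambda)_{\nu\nu}\ge0$ in \eqref{eqH}, we find
\begin{equation}\label{Hbound}
H\le\big(n-1+(p-1)(\lambda-1)\big)\frac{|Dv|}{v}\qquad\text{in }\rn\setminus\overline\Omega .
\end{equation}

In the opposite direction, small solutions of \eqref{eqpsi} produce power-concave potentials.

\begin{lemma}\label{crit}
There is $c_1>0$ with the following property. Let $\psi\not\equiv0$ solve \eqref{eqpsi} in $Q_T$, with $\|\psi\|_{C^2(Q_T)}\le c_1$. Define $v$ by \eqref{psi} and set
\[
\kappa=\sup_{Q_T}|\psi|,\qquad s=e^T(1+2\kappa),\qquad \Omega^{\psi,T}=B(0,e^T)\cup\{|x|\ge e^T:\ v<s\}.
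\]
Then $\Omega^{\psi,T}$ is a smooth bounded convex domain, its potential equals $(v/s)^{-q}$ outside it, and its radial function is
\begin{equation}\label{radial}
\varrho(\theta)=s\big(1-\psi(T,\theta)+O(\kappa\|\psi\|_{C^1(Q_T)})\big).
\end{equation}
For $\mu\in[0,1]$ we have $D^2(v^{1+\mu})\ge0$ at every point where
\begin{equation}\label{test}
\psi_t+\psi_{tt}-4|\nabla\psi_t|^2\ge-\mu/2 .
\end{equation}
If \eqref{test} holds in all of $Q_T$ and $\mu<1$, then $\Omega^{\psi,T}\in\cK_{(n-p)\mu}$.
\end{lemma}

\begin{proof}
We have $v<s$ on $\{|x|=e^T\}$. By \eqref{hess}, $v$ increases along rays and $D^2v$ is positive definite on $Dv^\perp$. So $\{v=s\}$ is a radial graph with positive principal curvatures, and it bounds a convex domain with the stated potential. Formula \eqref{radial} follows from $\varrho\,(1+\psi(\log\varrho,\theta))=s$ and $0<\log\varrho-T\le C\kappa$.

Let $\xi=\xi_0\theta+\xi'$ with $\xi'\perp\theta$. For small $c_1$, \eqref{hess} gives
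\begin{gather*}
|x|\langle D^2v\,\xi,\xi\rangle\ge\big(\psi_t+\psi_{tt}-4|\nabla\psi_t|^2\big)\xi_0^2+\tfrac12|\xi'|^2,\\
\frac{|x|}{v}\langle Dv,\xi\rangle^2\ge\tfrac12\xi_0^2-\tfrac12|\xi'|^2 .
\end{gather*}
Add $\mu$ times the second line to the first. The left side is a positive multiple of $\langle D^2(v^{1+\mu})\xi,\xi\rangle$, and the right side is nonnegative under \eqref{test}.

If \eqref{test} holds everywhere, then $\max\{v,s\}^{1+\mu}$, extended by a constant to $B(0,e^T)$, is locally convex in $\rn$, hence convex. Finally $\lambda\ge1+\mu$ when $\delta=(n-p)\mu$.
\end{proof}

The simplest nonradial solution comes from the spherical harmonic of degree two
\[
Z(\theta)=n\langle\theta,e\rangle^2-1 .
\]

\begin{lemma}\label{quad}
There are $T_0$, $\beta>\beta_2+1$ and a solution of \eqref{eqpsi} in $Q_{T_0}$ of the form $\psi=e^{-\beta_2t}Z+\zeta$, with $\zeta\in C^2_\beta(Q_{T_0})$.
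\end{lemma}

\begin{proof}
Since $\beta_2>1$, we can choose a regular $\beta\in(\beta_2+1,2\beta_2)$. Consider the map $\zeta\mapsto\cG_\beta N(e^{-\beta_2t}Z+\zeta)$ on the closed unit ball of $C^2_\beta(Q_{T_0})$. Its values have norm at most $Ce^{(\beta-2\beta_2)T_0}$, and its Lipschitz constant is at most $Ce^{-\beta_2T_0}$. For large $T_0$ it has a fixed point.
\end{proof}

\section{Proof of Theorem \ref{collapse}}

For $k=0$ it suffices to take small balls, so let $1\le k\le n-1$. For a $k$-dimensional compact convex set $F$, put $F_t=F+\overline{B(0,t)}$. We first note that, if $F_t\subset B(0,L)$, then
\begin{equation}\label{slice}
\capa(F_t)\ge c\,\mathcal H^k(F)\,t^{a}\qquad\text{whenever }a>0\text{ and }a\ge n-k-p,
\end{equation}
with $c=c(n,p,a,L)$. Indeed, by Sobolev's inequality, cutting off a test function outside $B(0,2L)$ increases its energy at most by a constant factor. Restrict the new function to the $(n-k)$-plane orthogonal to $F$ at $z\in F$. It is at least $1$ within distance $t$ of $z$, and it vanishes beyond distance $3L$. Its energy on the plane is therefore at least
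\[
c\Big(\int_t^{3L}s^{-\frac{n-k-1}{p-1}}\,ds\Big)^{1-p}\ge c\,t^a .
\]
Integration in $z$ proves \eqref{slice}.

\medskip
\emph{Necessity.} We claim that every $\Omega\in\cK_\delta$ satisfies
\begin{equation}\label{capbound}
\capa(\Omega)\le C\,R(\Omega)^{\delta}\,r(\Omega)^{n-p-\delta},\qquad C=C(n,p,\delta).
\end{equation}
Assume that the circumscribed ball is $B(0,1)$. By \eqref{MM} and Harnack's inequality, $v\le C/\rho$ on $\{|x|=3\}$. The function $v^\lambda$ is positive and convex, so $|D(v^\lambda)|\le C\rho^{-\lambda}$ in $B(0,2)$. Since $|Dv|/v\le|D(v^\lambda)|$, it follows from \eqref{Hbound} that the principal curvatures of $\partial\Omega_s$ are at most $C\rho^{-\lambda}$ for $s$ close to $1$. Blaschke's rolling theorem \cite{Sc} gives $r(\Omega_s)\ge c\rho^\lambda$. Letting $s\downarrow1$ and raising to the power $n-p-\delta$, we obtain \eqref{capbound}.

Now suppose that $\Omega^j\in\cK_\delta$ converge to $F$. Then $r_j=r(\Omega^j)\to0$, while the $\Omega^j$ stay in a fixed ball. For large $j$, the set $\overline{\Omega^j}$ contains a $k$-simplex whose $k$-dimensional measure is bounded below, and a closed ball of radius $r_j$. By convexity it contains half their Minkowski sum. So \eqref{slice} and \eqref{capbound} give $r_j^a\le Cr_j^{n-p-\delta}$, with $C$ independent of $j$. If $k>\delta$, we may choose $a<n-p-\delta$ in \eqref{slice}, which is a contradiction.

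\medskip
\emph{Sufficiency.} Let $k\le\delta$. Then $n\ge3$ and $q_k=(n-k-p)/(p-1)=-1/\alpha_k$ is positive. Put $d=\dist(\cdot,F)$ and
\[
U_t=t^{-q_k}u_{F_t}.
\]
The function $d^2$ is the sum of a convex function and of the squared distance from the affine hull of $F$. Hence $\Delta(d^2)\ge2(n-k)$, that is, $d\,\Delta d\ge n-k-1$ outside $F$. Since $d$ is locally $C^{1,1}$ there and $|Dd|=1$, this says that $d^{-q_k}$ is $p$-superharmonic. By comparison, $U_t\le d^{-q_k}$ outside $F_t$.

For $t'<t$ we thus have $U_{t'}\le U_t$ on $\partial F_t$, and therefore outside $F_t$. As $t\downarrow0$, the functions $U_t$ decrease locally uniformly in $\rn\setminus F$ to a $p$-harmonic function $U\le d^{-q_k}$.

By \eqref{slice} with $a=n-k-p$, we have $\rho(F_t)^q\ge c\,t^{q_k}$ for $t\le1$, where $c$ now depends on $F$. By \eqref{MM}, the maximum of $U_t$ on a fixed large sphere stays away from zero. So $U>0$, by Harnack's inequality. Define
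\[
w=U^{-1/q_k}\ge d\quad\text{outside }F,\qquad w=0\quad\text{on }F .
\]

For $z\in F$ and $0<\mu\le1$ we have $z+\mu(F_t-z)\subset F_{\mu t}$, and hence $u_{F_{\mu t}}(z+\mu(x-z))\ge u_{F_t}(x)$. Take $x$ with $d(x)=1$, let $z$ be its nearest point in $F$, and let $t\to0$. We get $w(z+\mu(x-z))\le\mu w(x)$. Thus $w/d$ is bounded near $F$, and $w$ is continuous in $\rn$.

We show that $w$ is convex. Let $x_0$, $x_1$ and $x_\mu=(1-\mu)x_0+\mu x_1$ lie outside $F$. Put $\tau_0=w(x_0)$, $\tau_1=w(x_1)$ and $\tau_\mu=(1-\mu)\tau_0+\mu\tau_1$. Since $F_{t\tau_\mu}=(1-\mu)F_{t\tau_0}+\mu F_{t\tau_1}$, Theorem \ref{BM} gives
\[
\tau_\mu^{q_k}U_{t\tau_\mu}(x_\mu)\ge\min_{i=0,1}\tau_i^{q_k}U_{t\tau_i}(x_i).
\]
As $t\to0$ the right side tends to $1$, so $w(x_\mu)\le\tau_\mu$. The set $F$ has empty interior and $w$ is continuous, so $w$ is convex in $\rn$.

The convex domain $\{w<s\}$ lies between $F$ and $F_s$. Its potential is $\max\{1,w/s\}^{-q_k}$, which is $\alpha_k$-concave. These domains belong to $\cK_k\subset\cK_\delta$ and converge to $F$ as $s\to0$. \qed

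\section{Proof of Theorem \ref{boundary}}

We may assume $\ep>0$, since the case $\ep=0$ follows in the limit. Note that \eqref{hyp} is invariant under dilations.

\medskip
\emph{Step 1: if $\ep_0$ is small, then $R(\Omega)\le2\rho(\Omega)$.} Otherwise there are domains $\Omega^j$ which satisfy \eqref{hyp} with $\ep_j\to0$ and have $R_j>2\rho_j$. By Lemma \ref{asym}, at infinity $\rho_jv_j=|x-x_j|+o(1)$ for some $x_j$, and $|Dv_j|\to1/\rho_j$.

If $v_j$ were $(1/\rho_j)$-Lipschitz, then following the rays from $x_j$ to infinity would give $\rho_jv_j\ge|x-x_j|$ everywhere, and so $R_j\le\rho_j$. Hence $\sup|Dv_j|>1/\rho_j$. By Lemma \ref{mp} this supremum is attained on $\partial\Omega^j$. We dilate so that it equals $1$.

Lemma \ref{grad} with $G=\{v_j<2\}$ yields points $y_j$ with $v_j(y_j)=2$ and $|Dv_j(y_j)|\to1$. We translate so that $y_j=0$. A subsequence of $v_j$ converges locally uniformly to a $1$-Lipschitz function $v\ge1$. In $\{v>1\}$ the convergence is locally $C^1$ and $v^{-q}$ is $p$-harmonic. Since $|Dv(0)|=1$, Lemmas \ref{mp} and \ref{cont} show that $v=|x-x_0|$ in $\{|x-x_0|\ge1\}$, for some $x_0$.

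For large $j$, therefore, $\overline{\Omega^j}$ does not meet $\partial B(x_0,3/2)$. It does meet $B(x_0,3/2)$, for otherwise $u_j$ would violate the maximum principle in this ball. Being connected, $\Omega^j$ is contained in the ball, so $R_j\le3/2$. On the other hand, \eqref{MM} on $\partial B(x_0,2)$ gives $\rho_j\to1$. This contradicts $R_j>2\rho_j$.

\medskip
\emph{Step 2: the linear estimate.} Dilate so that $\rho=1$. Then $A=R(\Omega)-1\in[0,1]$. Choose the origin as in Lemma \ref{asym}. Let $S$ be a large constant, fixed below, and assume $\ep_0(2S)^q\le1/2$. On $\{|x|=S\}$ we have
\[
S-CAS^{-\gamma}\le v\le2S,\qquad |Dv|\le1+CAS^{-1-\gamma},
\]
with $C$ independent of $S$. By Lemma \ref{grad}, $v$ is Lipschitz in $B(0,S)$ with constant
\[
\Lambda=1+CAS^{-1-\gamma}+CS^q\ep .
\]
For $x=|x|\theta\in\overline\Omega$ we deduce
\[
S-CAS^{-\gamma}-1\le v(S\theta)-v(x)\le\Lambda(S-|x|)\le S-|x|+S(\Lambda-1).
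\]
There is such a point with $|x|\ge1+A$, and so
\[
A\le CAS^{-\gamma}+CS^{q+1}\ep .
\]
Fix $S$ with $CS^{-\gamma}\le1/2$. Then $A\le C\ep$, which is the first assertion.

It follows that $\Lambda\le1+C\ep$. On $\partial\Omega$ we have $|Du|=q|Dv|\le q\Lambda$, so \eqref{hyp} gives $R(\Omega)H\le(n-1)(1+C\ep)$. After decreasing $\ep_0$ once more, the other two assertions follow from Lemma \ref{geom}. \qed

\section{Proof of Theorem \ref{cone}}

Let $e$ be the direction of the axis. Let $\Sigma$ and $\Sigma'$ be the open caps in $S^{n-1}$ with centre $e$ and radii $\vartheta$ and $\vartheta_n$. Normalize $\Omega$ as in Lemma \ref{asym}. If $\psi=0$ for large $t$, then $\overline\Omega$ is a ball by Lemma \ref{cont}.

Otherwise let $Y$ and $k\ge2$ be as in Lemma \ref{asym}(ii). For $\theta\in\Sigma$, the ray from the origin with direction $\theta$ eventually lies in the cone. By \eqref{hess}, along this ray
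\[
0\le\psi_t+\psi_{tt}=e^{-\beta_kt}\big(\beta_k(\beta_k-1)Y(\theta)+o(1)\big).
\]
Since $\beta_k>1$, we get $Y\ge0$ in $\Sigma$. Now $Y$ is analytic and nonzero, and it is superharmonic in $\Sigma$. Hence $Y>0$ in $\Sigma\supset\overline{\Sigma'}$.

The function $Z$ satisfies $\Delta_SZ=-2nZ$ and is positive in $\Sigma'$. It vanishes on $\partial\Sigma'$, where its outer normal derivative $Z_\nu$ is negative. Green's formula gives
\[
0\le\big(k(k+n-2)-2n\big)\int_{\Sigma'}YZ=\int_{\partial\Sigma'}YZ_\nu<0,
\]
a contradiction. This proves the first assertion.

For the second, take $\psi$ from Lemma \ref{quad} and $\Omega=\Omega^{\psi,T}$ with a fixed large $T$. This domain is not a ball: otherwise $v$ would be a multiple of some $|x-x_0|$, and $\psi=o(e^{-t})$ would force $\psi=0$. Moreover
\[
\psi_t+\psi_{tt}-4|\nabla\psi_t|^2\ge|x|^{-\beta_2}\big(\beta_2(\beta_2-1)Z(\theta)-C/|x|\big).
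\]
Consider the cone with vertex $Le$, axis $e$ and half-aperture $\vartheta_n$. Its points $x=x'+ze$, with $x'\perp e$, satisfy $z>L$ and $|x'|^2<(n-1)(z-L)^2$. Therefore
\[
|x|^2Z(\theta)=(n-1)z^2-|x'|^2\ge(n-1)Lz\ge\frac{n-1}{\sqrt n}\,L\,|x| .
\]
For large $L$ the cone lies outside $\overline\Omega$, and \eqref{test} holds in it with $\mu=0$. By Lemma \ref{crit}, $v$ is convex in the cone. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The upper bounds and the range of \texorpdfstring{$\delta$}{delta}}
Let $\Omega\in\cK_\delta$. By \eqref{Hbound}, each $\Omega_s$ satisfies \eqref{hyp} with $\ep=(p-1)(\lambda-1)/(n-1)$. If $\delta\le\delta_0(n,p)$, then $\ep\le C\delta\le\ep_0$. Applying Theorem \ref{boundary} and letting $s\downarrow1$, we obtain both upper bounds.

For $\delta_0\le\delta\le\delta_*$ it suffices to show that $\cE$ is bounded on $\cK_{\delta_*}$, because
\begin{equation}\label{VE}
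\cV\le(1+\cE)^n-1 .
\end{equation}
If it were not, Blaschke's selection theorem would give domains in $\cK_{\delta_*}$, of circumradius $1$, converging to a convex set of dimension between $1$ and $n-1$. Since $\delta_*<1$, this contradicts Theorem \ref{collapse}.

If $1\le\delta<n-p$, the same theorem provides domains in $\cK_\delta$ converging to a segment. So both suprema are infinite.

It remains to prove the lower bounds. The classes $\cK_\delta$ increase with $\delta$, so we may assume that $\delta$ is small.

\subsection{The linear lower bounds}
Take $\psi$ from Lemma \ref{quad} and let $T\to\infty$. In $Q_T$, condition \eqref{test} holds with $\mu=Ce^{-\beta_2T}$. Thus $\Omega=\Omega^{\psi,T}$ belongs to $\cK_\delta$ with $\delta=Ce^{-\beta_2T}$, and every small $\delta>0$ arises in this way. By \eqref{radial},
\[
\varrho(\theta)=s\big(1-e^{-\beta_2T}Z(\theta)+o(\delta)\big).
\]
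The function $Z$ has mean zero and equals $-1$ on $e^\perp$. Hence $|\Omega|=\omega_ns^n(1+o(\delta))$ and $R(\Omega)\ge s(1+c\delta)$. This gives $\cV(\Omega)\ge c\delta$. By \eqref{VE} also $\cE(\Omega)\ge c\delta$, which completes the proof for $n=2$.

\subsection{The lower bound for \texorpdfstring{$\cE$}{E} when \texorpdfstring{$n\ge3$}{n>=3}}
We flatten a ball on a cap of small radius $\eta$. To do so we choose $\psi_t+\psi_{tt}$ close to a multiple of the Poisson kernel of $\cL$. For $t>0$ put
\[
d=d(t,\theta)=\min\{1,\ t+\dist(\theta,e)\}.
\]

\emph{Step 1: the linear solution.} Let $\Pi_k$ be the component of degree $k$ of the Dirac mass at $e$, and let $P=\sum_{k\ge0}e^{-\beta_kt}\Pi_k$. We have $(\beta_k+q/2)^2=q^2/4+k(k+n-2)/(p-1)$. The subordination formula therefore gives
\[
P(t,\theta)=e^{qt/2}\int_0^\infty\frac{t}{\sqrt{4\pi\tau^3}}\,e^{-\frac{t^2}{4\tau}-\frac{q^2\tau}4}\,\Gamma_{\tau/(p-1)}(e,\theta)\,d\tau ,
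\]
where $\Gamma_\tau$ is the heat kernel of $S^{n-1}$. This kernel is bounded above and below by expressions of the form $C\min\{\tau,1\}^{(1-n)/2}e^{-c\dist^2/\tau}$, see \cite{LY}. Hence $P>0$ and
\begin{equation}\label{poisson}
c\,t\,d^{-n}\le P\le C\,t\,d^{-n}\qquad(0<t\le3).
\end{equation}

Let $\tilde P=P-\Pi_0-e^{-t}\Pi_1$. The function $P$ solves $\cL P=0$ and vanishes on $\{t=0\}$ away from $e$. Interior and boundary estimates for $t\le2$, and the series for $t\ge2$, give $|\partial^j\tilde P|\le C_jd^{1-n-j}e^{-\beta_2t}$. Define
\[
\Psi(t,\theta)=\int_0^\infty(e^\tau-1)\tilde P(t+\tau,\theta)\,d\tau=\sum_{k\ge2}\frac{e^{-\beta_kt}\,\Pi_k}{\beta_k(\beta_k-1)} .
\]
The series shows that $\cL\Psi=0$ and $\Psi_t+\Psi_{tt}=\tilde P$. The integral, together with \eqref{poisson}, shows that
\begin{equation}\label{Psi}
\begin{gathered}
|\Psi|\le Cg_n(d)e^{-t},\qquad|\partial^j\Psi|\le C_jd^{3-n-j}e^{-t}\quad(j\ge1),\\
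\Psi(t,e)\ge c\,g_n(t)-C\quad(0<t\le1).
\end{gathered}
\end{equation}

\emph{Step 2: a right inverse adapted to the weight $d$.} Let $0<\eta<1/2$, and note that $d\ge\eta$ in $Q_\eta$. For $z\in Q_\eta$, let $[f]_j(z)$ be the $C^{j,1/2}$ norm of $f$ on the part of $Q_\eta$ within distance $d(z)/4$ of $z$, with lengths measured in units of $d(z)$. Put
\[
\|\zeta\|_*=\sup_{Q_\eta}e^{t/2}d^{\,n-5/2}[\zeta]_2,\qquad \|f\|_{**}=\sup_{Q_\eta}e^{t/2}d^{\,n-1/2}[f]_0 .
\]
We claim that $\cL$ has a linear right inverse $\cG$, commuting with the rotations that fix $e$, such that $\|\cG f\|_*\le C\|f\|_{**}$ with $C$ independent of $\eta$.

Let $\ell$ be the distance from $(0,e)$ in the metric $dt^2/(p-1)+g_{S^{n-1}}$, whose Laplacian is the second order part of $\cL$. As $\ell\to0$,
\[
\cL(\ell^{5/2-n})=-\tfrac12\big(n-\tfrac52\big)\ell^{1/2-n}+O(\ell^{3/2-n}).
\]
Also $\cL(2-e^{-t})=-(n-1)e^{-t}$. Cut off $\ell^{5/2-n}$ outside a small fixed neighbourhood of $(0,e)$ and add a large multiple of $2-e^{-t}$. This gives a function $W$ on $(0,3]\times S^{n-1}$ with
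\[
0<W\le Cd^{5/2-n},\qquad\cL W\le-c\,d^{1/2-n}.
\]
Solve $\cL\zeta_0=f$ in $[\eta,3]\times S^{n-1}$ with zero boundary values. The maximum principle gives $|\zeta_0|\le C\|f\|_{**}W$. Rescaled Schauder estimates then give $[\zeta_0]_2\le C\|f\|_{**}d^{5/2-n}$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. The function $f-\cL(\chi\zeta_0)$ is supported in $\{t\ge1\}$, where $d=1$. By Lemma \ref{inverse}, the claim holds with
\[
\cG f=\chi\zeta_0+\cG_{1/2}\big(f-\cL(\chi\zeta_0)\big).
\]

\emph{Step 3: the nonlinear solution.} Let $a=c_0\eta^{n-1}$, where $c_0$ is a small constant. The constants in this step do not depend on $c_0$ or $\eta$. We look for a solution in $Q_\eta$ of the form
\[
\psi=a\Psi+\zeta,\qquad\|\zeta\|_*\le a\eta^{3/2}.
\]
For such $\zeta$ and $j=0,1,2$,
\begin{equation}\label{zeta}
[\partial^j\zeta]_0\le Ca\eta^{3/2}d^{5/2-n-j}e^{-t/2}\le Ca\eta\,d^{3-n-j}e^{-t/2}.
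\end{equation}
Together with \eqref{Psi}, this gives
\begin{equation}\label{small}
\begin{gathered}
{}[\psi]_0+[\partial\psi]_0\le Cad^{2-n}e^{-t/2}\le Cc_0\eta,\\
{}[\partial^2\psi]_0\le Cad^{1-n}e^{-t/2}\le Cc_0 .
\end{gathered}
\end{equation}
By the structure of $N$, we get $[N(\psi)]_0\le Ca^2d^{3-2n}e^{-t}$, and so
\[
\|N(\psi)\|_{**}\le Ca^2\eta^{5/2-n}=Cc_0\,a\eta^{3/2}.
\]
In the same way,
\[
\|N(a\Psi+\zeta)-N(a\Psi+\zeta')\|_{**}\le Cc_0\eta\,\|\zeta-\zeta'\|_* .
\]
For small $c_0$, the map $\zeta\mapsto\cG N(a\Psi+\zeta)$ is thus a contraction of the ball $\{\|\zeta\|_*\le a\eta^{3/2}\}$. Its fixed point gives a solution $\psi$ of \eqref{eqpsi} with $\|\psi\|_{C^2}\le c_1$, invariant under the rotations that fix $e$.

By \eqref{poisson}, $\tilde P\ge c\eta d^{-n}-C$ in $Q_\eta$. Using \eqref{zeta} and \eqref{small}, we find
\begin{gather*}
\psi_t+\psi_{tt}\ge a\,(c-C\eta^{1/2})\,\eta d^{-n}-Ca,\\
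4|\nabla\psi_t|^2\le Ca^2d^{2-2n}\le Cc_0\,a\eta d^{-n}.
\end{gather*}
We now fix $c_0$ small enough. Then, for all small $\eta$, condition \eqref{test} holds in $Q_\eta$ with $\mu=Ca$.

\emph{Step 4: conclusion.} By Lemma \ref{crit}, the domain $\Omega=\Omega^{\psi,\eta}$ belongs to $\cK_\delta$ with $\delta=C\eta^{n-1}$, and every small $\delta>0$ arises in this way. By \eqref{radial} and \eqref{Psi}--\eqref{small},
\[
\varrho(\theta)=s\big(1-a\Psi(\eta,\theta)+O(\eta\,a\,g_n(\eta))\big).
\]
Here $\Psi(\eta,e)\ge c\,g_n(\eta)\to\infty$ as $\eta\to0$, while $\Psi(\eta,\theta)$ stays bounded for $\langle\theta,e\rangle\le0$.

Since $\Omega$ is a convex domain of revolution about $\R e$, its width in the direction $e$ is $\varrho(e)+\varrho(-e)$. For $\theta\perp e$ we therefore obtain
\begin{gather*}
2r(\Omega)\le\varrho(e)+\varrho(-e)\le s\big(2-c\,a\,g_n(\eta)\big),\\
2R(\Omega)\ge\varrho(\theta)+\varrho(-\theta)\ge s\big(2-o(a\,g_n(\eta))\big).
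\end{gather*}
Hence $\cE(\Omega)\ge c\,\eta^{n-1}g_n(\eta)\ge c\,m_n(\delta)$. \qed

\end{document}
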